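\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[all,cmtip]{xy}
\title{The sharp form of the topological van Kampen theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\pit}{\pi_{1}^{\tau}}
\newcommand{\piq}{\pi_{1}^{qtop}}
\newcommand{\pips}{\pi_{1}^{ps}}
\newcommand{\ev}{\mathrm{ev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Brazas' fundamental group $\pit$, which takes values in topological groups, is known to satisfy the van Kampen theorem when the intersection of the two open sets is wep-connected. We find the exact hypothesis: the theorem holds for all covers with intersection $W$ if and only if the endpoint map from the based path space of $W$ is biquotient. Among metrizable spaces, the exact hypothesis is that this map be quotient. Sufficiency is a case of a van Kampen theorem for arbitrary open covers and sets of basepoints, which needs no hypothesis for the full fundamental groupoid with its convergence structure. We also determine which squares of topological groups arise from open covers when no local condition is imposed.
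\end{abstract}

\section{Introduction}
The van Kampen theorem turns a decomposition $X=U_1\cup U_2$ of a space into a pushout of groups, and every pushout of groups arises in this way. Once fundamental groups carry a topology, this correspondence becomes sensitive to the local structure of $U_1\cap U_2$. The purpose of this paper is to find its exact form.

The quotient topology from the loop space gives a group with topology $\piq(X)$, studied in \cite{BF15}, whose multiplication can be discontinuous \cite{Br11,Fa11}. Brazas \cite{Br13} therefore introduced $\pit(X)$, the fundamental group with the finest \textit{group} topology coarser than the quotient topology. He proved that every topological group has the form $\pit(X)$, and that the van Kampen square for $\pit$ is a pushout of topological groups if $U_1\cap U_2$ is \textit{wep-connected}, a condition generalizing local path connectedness. He also showed by example that some condition is needed. To our knowledge, no weaker hypothesis has since been shown to suffice.

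Our main result (Theorem \ref{main}) identifies the right one. \textit{For a path connected space $W$, the van Kampen theorem for $\pit$ holds for all covers with $U_1\cap U_2=W$ if and only if the endpoint map $P(W,w_0)\to W$ is biquotient.} This condition is homotopy invariant and strictly weaker than wep-connectedness. A relative version (Theorem \ref{relative}) takes into account how $W$ sits in $X$. Another natural candidate, considered for other purposes in \cite{BM20}, is that the endpoint map be quotient. This turns out to be the exact hypothesis among metrizable spaces (Theorem \ref{metric}), and to be insufficient in general (Example \ref{mad}).

We then describe what remains true with no local hypothesis. First, the fundamental groupoid, equipped with the convergence inherited from the path space, satisfies the van Kampen theorem for every open cover of every space (Theorem \ref{general}). Both $\piq$ and $\pit$ can be read off from its vertex groups. Second, \textit{a commutative square of topological groups is the van Kampen square of some cover if and only if it is a pushout of abstract groups and the group topology of its last corner is determined by the sets of words of bounded length} (Theorem \ref{squares}). This extends Brazas' realization theorem from groups to squares.

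Several ingredients come from earlier work. The algebraic part of Theorem \ref{general} is the theorem of Brown and Razak Salleh \cite{BR84}, and our proof of continuity follows the plan of \cite{Br13}, with nets in place of neighborhoods. The convergence structure on the fundamental group is due to Dossena \cite{Do17}. Biquotient maps and their description by convergence go back to \cite{Ha66,Mi68,DK70}; for the sequential analogue see \cite{BS76}. The construction in Section 4.3 develops a device from Brazas' counterexample, namely attaching a discrete family of arcs to a continuous family of circles.

Section 2 fixes notation, Section 3 introduces the convergence conditions, and the main results occupy the three parts of Section 4.

\section{Preliminaries and notation}
No separation axioms are assumed for spaces or groups. Let $I=[0,1]$, let $P(X)$ be the space of paths in $X$ with the compact-open topology, and let $P(X,x_0)$ and $\Omega(X)$ be the subspaces of paths starting at $x_0$ and of loops at $x_0$. These are metrizable when $X$ is. We write $\ev:P(X,x_0)\to X$ for the endpoint map and $\pi(\alpha)=[\alpha]$ for the class of a path. Concatenation $\alpha\ast\beta$, reversal $\alpha^{-1}$ and reparameterized restriction $\alpha_{[a,b]}$ are continuous operations. We use the universal property of $\pit$ from \cite[\S3.2]{Br13}: a homomorphism $\Phi$ from $\pit(X)$ to a topological group is continuous if and only if $\Phi\circ\pi$ is continuous on $\Omega(X)$.

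A \textit{triad} is a based space $X$ with an open cover $\{U_1,U_2\}$ such that $U_1$, $U_2$ and $U_0=U_1\cap U_2$ are path connected and contain the basepoint. Its \textit{$\pit$-square} is
$$\xymatrix{\pit(U_0)\ar[r]\ar[d]&\pit(U_1)\ar[d]\\ \pit(U_2)\ar[r]&\pit(X).}$$
Unless we specify abstract groups, calling this square a pushout refers to the category of topological groups.

Given based maps $f_i:W\to Y_i$, $i=1,2$, of path connected spaces, the double mapping cylinder $M(f_1,f_2)$ is obtained from $Y_1\sqcup(W\times I)\sqcup Y_2$ by identifying $(w,0)\sim f_1(w)$ and $(w,1)\sim f_2(w)$. It is a triad with basepoint $(w_0,\frac12)$, where $U_1$ is the complement of $Y_2$ and $U_2$ is the complement of $Y_1$. The collapsing maps $U_i\to Y_i$ and $U_0=W\times(0,1)\to W$ are homotopy equivalences. Identifying each set $\{w\}\times(0,1)$ to a point gives a second triad $\overline M(f_1,f_2)$, whose intersection is $W$ itself. The collapsing maps descend to its open sets.

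A \textit{subnet} of $(x_s)_{s\in S}$ is a net $(x_{\sigma(t)})_{t\in T}$ such that, for each $s$, eventually $\sigma(t)\geq s$. A convergent net always comes with a specified limit, and we often keep the same index when passing to a subnet. A continuous map $q:E\to B$ is \textit{limit lifting} if for every $b_s\to b$ there is, after passing to a subnet, a net $e_s\to e$ with $q(e_s)=b_s$ and $q(e)=b$. It is \textit{biquotient} if, whenever $\mathcal O$ is a family of open sets covering a fiber $q^{-1}(b)$, the images of finitely many members of $\mathcal O$ cover a neighborhood of $b$. The following is well known.

\begin{lemma}\label{biquotient}
A continuous map is biquotient if and only if it is limit lifting.
\end{lemma}
\begin{proof}
Let $q$ be biquotient and $b_s\to b$. There is $e\in q^{-1}(b)$ such that, for every open $O\ni e$, we have $b_s\in q(O)$ cofinally. Otherwise the fiber would be covered by open sets whose images the net eventually avoids. The pairs $(s,O)$ with $e\in O$ and $b_s\in q(O)$ index a subnet with a lift converging to $e$.

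Conversely, suppose $b$ and $\mathcal O$ violate the definition. For each neighborhood $N$ of $b$ and each finite $\mathcal F\subseteq\mathcal O$, choose a point of $N\setminus q(\bigcup\mathcal F)$. These points form a net converging to $b$. A lift of a subnet would eventually lie in one member of $\mathcal O$, which is impossible.
\end{proof}

\section{Convergence in the fundamental groupoid}
\subsection{Pseudotopologies}
A \textit{pseudotopology} on a set $E$ is a relation $e_s\to e$ between nets and points such that constant nets converge to their values and the following \textit{subnet principle} holds: $e_s\to e$ if and only if every subnet of $(e_s)$ has a subnet converging to $e$. Topological spaces are examples. Subsets inherit a pseudotopology, and a function is \textit{continuous} if it preserves convergence.

If $e_s\to e$ and a net $(e'_t)$ lies eventually in each tail $\{e_s\mid s\geq s_0\}$, then $e'_t\to e$. Indeed, the pairs $(s,t)$ with $e_s=e'_t$ index a common subnet, and the same applies to each subnet of $(e'_t)$. Thus convergence depends only on the filter generated by the tails, and our definition is a restatement of Choquet's \cite{Ch48}.

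Limit lifting maps are defined as before. They are surjective, and a bijective one is an isomorphism by the subnet principle. If $h$ and $q$ are continuous and $q\circ h$ is limit lifting, then so is $q$. The \textit{topological modification} of $E$ is the topology whose closed sets are the sets containing all limits of their nets. A limit lifting map induces a quotient map of topological modifications.

We will need the following standard construction.

\begin{lemma}\label{cover}
For every pseudotopological space $E$ there is a limit lifting map $q:Z\to E$, where $Z$ is a topological space in which every path is constant.
\end{lemma}
\begin{proof}
Consider the pairs $(\mathcal F,e)$ where $\mathcal F$ is the filter generated by the tails of a net converging to $e$. For each pair take a copy of $(E\times\mathbb N)\cup\{\infty\}$. Let the points of $E\times\mathbb N$ be isolated, and let the sets $(F\times\{n,n+1,\dots\})\cup\{\infty\}$, for $F\in\mathcal F$ and $n\in\mathbb N$, form a base at $\infty$. The isolated points are also closed, so all paths are constant. Let $Z$ be the sum of these spaces, and on each put $q(x,n)=x$ and $q(\infty)=e$.

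A net converging to $\infty$ has a subnet which is constantly $\infty$ or avoids $\infty$. In the second case its image lies eventually in each member of $\mathcal F$, and so converges to $e$. Hence $q$ is continuous by the subnet principle. If $e_s\to e$, the net $(e_s,n)$ indexed by the pairs $(s,n)$ converges to $\infty$ in the corresponding summand and lifts a subnet of $(e_s)$.
\end{proof}

\subsection{The groupoid $\Pi(X,A)$}
A \textit{pseudotopological groupoid} is a groupoid with a pseudotopology on its set of arrows such that $g_s\to g$ and $h_s\to h$ imply $g_s^{-1}\to g^{-1}$ and, when all the products are defined, $g_sh_s\to gh$. If there is one object, we speak of a \textit{pseudotopological group}.

Let $\Pi(X,A)$ be the groupoid of homotopy classes of paths in $X$ with both endpoints in $A\cap X$. Declare $g_s\to g$ if every subnet has a subnet of the form $[\alpha_t]$, where $\alpha_t\to\alpha$ in $P(X)$ and $[\alpha]=g$. Note that the endpoints are allowed to move. This is a pseudotopology for which $\pi$ is limit lifting. Two convergent nets can be lifted simultaneously by passing to a subnet twice, so the continuity of concatenation and reversal makes $\Pi(X,A)$ a pseudotopological groupoid.

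The vertex group $\pips(X)=\Pi(X,\{x_0\})$ is the pseudotopological fundamental group of \cite{Do17}. Based maps and changes of basepoint induce continuous homomorphisms, since they are continuous on loop spaces. By the usual argument, homotopy equivalences induce isomorphisms. The next statement follows from the fact that $\pi:\Omega(X)\to\pips(X)$ is limit lifting.

\begin{proposition}\label{compare}
The topological modification of $\pips(X)$ is $\piq(X)$. A homomorphism from $\pi_1(X)$ to a topological group is continuous on $\pips(X)$ if and only if it is continuous on $\pit(X)$.
\end{proposition}

\subsection{Accessible nets and bq-connected spaces}
\begin{definition}
A convergent net $x_s\to x$ is \textit{accessible from $A$ in $X$} if there is a convergent net $p_s\to p$ in $P(X)$ such that $p$ and all $p_s$ start in $A$, $p_s(1)=x_s$ and $p(1)=x$. If $X$ is path connected and $A$ is a single point, the choice of point is irrelevant, and we say \textit{accessible in $X$}.
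\end{definition}

\begin{definition}
A path connected space $W$ is \textit{bq-connected} if $\ev:P(W,w_0)\to W$ is biquotient. A map $f:W\to Y$ of path connected spaces is \textit{pure} if every convergent net of $W$ whose image is accessible in $Y$ has a subnet accessible in $W$.
\end{definition}

By Lemma \ref{biquotient}, $W$ is bq-connected exactly when every convergent net has an accessible subnet, that is, when the map from $W$ to a point is pure. Maps preserve accessibility, so $f$ is pure whenever some composite $h\circ f$ is. In particular, every map from a bq-connected space to a path connected space is pure.

Recall from \cite[\S4.3]{Br13} that $W$ is wep-connected exactly when each $w\in W$ is the endpoint of a path $p\in P(W,w_0)$ such that $\ev$ takes neighborhoods of $p$ to neighborhoods of $w$. This includes all path connected, locally path connected spaces.

\begin{proposition}\label{properties}
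The following spaces are bq-connected.
\begin{enumerate}
\item Every wep-connected space.
\item Every space homotopy dominated by a bq-connected space, and in particular every contractible space.
\item Every biquotient image of a bq-connected space.
\item Every path connected finite union of closed bq-connected subspaces.
\end{enumerate}
\end{proposition}
\begin{proof}
1. In an open cover of $\ev^{-1}(w)$, a single member containing the path $p$ above suffices.

2. Let $f:W\to Y$ and $g:Y\to W$ satisfy $gf\simeq id_W$, with $Y$ bq-connected. Then $W$ is path connected. If $w_s\to w$, a subnet of $f(w_s)\to f(w)$ is accessible in $Y$. Apply $g$ to the paths and append the tracks of the homotopy from $gf(w_s)$ to $w_s$ and from $gf(w)$ to $w$.

3. Lift a subnet of the given net, pass to an accessible subnet of the lift, and project the paths.

4. A convergent net has a subnet lying in one of the subspaces, which then also contains the limit.
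\end{proof}

Since $P(W,w_0)$ is contractible, the bq-connected spaces are precisely the biquotient images of contractible spaces.

\begin{example}
Take two cones over a convergent sequence and identify the limit points of their bases. This planar continuum is not wep-connected, as noted in \cite[\S4.3]{Br13}. It is bq-connected by parts 2 and 4 of Proposition \ref{properties}.
\end{example}

\section{Main Results: The van Kampen theorem and its converses}
\subsection{A van Kampen theorem for arbitrary open covers}
\begin{theorem}\label{general}
Let $\{U_i\}$ be an open cover of $X$, and let $A\subseteq X$ meet every path component of every set $U_i\cap U_j\cap U_k$ (the indices need not be distinct). Suppose that
\begin{itemize}
\item[$(\ast)$] for $i\neq j$, every convergent net of $U_i\cap U_j$ which is accessible from $A$ in $U_i$ has a subnet accessible from $A$ in $U_i\cap U_j$.
\end{itemize}
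Let $\mathcal G$ be a pseudotopological groupoid and let $f_i:\Pi(U_i,A)\to\mathcal G$ be continuous functors such that $f_i$ and $f_j$ agree on $\Pi(U_i\cap U_j,A)$. Then there is a unique continuous functor $\Phi:\Pi(X,A)\to\mathcal G$ inducing every $f_i$.

Condition $(\ast)$ holds whenever $A$ contains $U_i\cap U_j$ for all $i\neq j$. In particular, for $A=X$ the conclusion holds for every open cover of every space.
\end{theorem}
\begin{proof}
The theorem of Brown and Razak Salleh \cite{BR84} states that, under our assumption on path components, there is a unique functor $\Phi$ of abstract groupoids inducing the $f_i$. Let $\alpha_s\to\alpha$ be a convergent net of paths with endpoints in $A$. By the subnet principle, continuity of $\Phi$ will follow if we find a subnet along which $\Phi[\alpha_s]\to\Phi[\alpha]$.

Choose $0=t_0<\dots<t_n=1$ and members $V_1,\dots,V_n$ of the cover with $\alpha([t_{j-1},t_j])\subseteq V_j$. After passing to a tail, every $\alpha_s$ satisfies the same inclusions. Write $\alpha_s^j\to\alpha^j$ for the restrictions to $[t_{j-1},t_j]$. Let $p_s^0\to p^0$ be the constant paths at $\alpha_s(0)\to\alpha(0)$, and let $p_s^n\to p^n$ be the constant paths at $\alpha_s(1)\to\alpha(1)$.

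Let $0<j<n$, and suppose we have paths $p_s^{j-1}\to p^{j-1}$ in $V_j$ which start in $A$ and end at $\alpha_s(t_{j-1})\to\alpha(t_{j-1})$. The paths $p_s^{j-1}\ast\alpha_s^j$ show that the net $\alpha_s(t_j)\to\alpha(t_j)$ of $V_j\cap V_{j+1}$ is accessible from $A$ in $V_j$. By $(\ast)$, which is trivial when the two sets coincide, we may pass to a subnet and find paths $p_s^j\to p^j$ in $V_j\cap V_{j+1}$ which start in $A$ and end at $\alpha_s(t_j)\to\alpha(t_j)$. This continues the induction.

After $n-1$ steps, all these paths are defined on a single subnet. For $1\leq j\leq n$ we have
$$L_s^j=p_s^{j-1}\ast\alpha_s^j\ast(p_s^j)^{-1}\ \longrightarrow\ L^j=p^{j-1}\ast\alpha^j\ast(p^j)^{-1}$$
in $P(V_j)$, and these paths have their endpoints in $A$. Since the $f_i$ are continuous, $\Phi[L_s^j]\to\Phi[L^j]$ for each $j$. Therefore
$$\Phi[\alpha_s]=\Phi[L_s^1]\cdots\Phi[L_s^n]\ \longrightarrow\ \Phi[L^1]\cdots\Phi[L^n]=\Phi[\alpha].$$
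Finally, if $U_i\cap U_j\subseteq A$, constant paths verify $(\ast)$.
\end{proof}

\begin{corollary}\label{groups}
Let $\{U_i\}$ be an open cover of $X$ such that all sets $U_i\cap U_j\cap U_k$ are path connected and contain $x_0$. Suppose that the inclusions $U_i\cap U_j\to X$, $i\neq j$, are pure, as is the case if these intersections are bq-connected. Then $\pit(X)$ is the colimit in topological groups of the diagram of homomorphisms $\pit(U_i\cap U_j)\to\pit(U_i)$. The same holds for $\pips$ in pseudotopological groups. Moreover, the map
$$\bigsqcup_{n\geq1}\ \bigsqcup_{i_1,\dots,i_n}\Omega(U_{i_1})\times\dots\times\Omega(U_{i_n})\to\piq(X),\qquad (L^1,\dots,L^n)\mapsto[L^1]\cdots[L^n]$$
is quotient.
\end{corollary}
\begin{proof}
Apply Theorem \ref{general} with $A=\{x_0\}$ to obtain the statement for $\pips$. Its proof shows that the displayed map is limit lifting as a map to $\pips(X)$. Proposition \ref{compare} gives the other two statements.
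\end{proof}

\subsection{The exact hypothesis on the intersection}
We now build a counterexample from any net with no accessible subnet. Let $W$ be path connected and let $w_s\to w$ be a net in $W$ indexed by $S$. Let $Z=S\cup\{\infty\}$, where the points of $S$ are isolated and the sets $\{s\mid s\geq s_0\}\cup\{\infty\}$ form a base at $\infty$. The map $\kappa:Z\to W$ given by $\kappa(s)=w_s$ and $\kappa(\infty)=w$ is continuous. Form $V$ by attaching $Z\times S^1$ to $W$ via $(z,1)\sim\kappa(z)$. Let $\iota:W\to V$ be the inclusion, and let $r:V\to W$ be the retraction with $r(z,u)=\kappa(z)$.

\begin{lemma}\label{failure}
Suppose that either
\begin{enumerate}
\item $w_s\to w$ has no subnet accessible in $W$, or
\item $W$ is metrizable, $S=\mathbb N$, $\kappa$ is injective, and $w_s\to w$ has no subsequence accessible in $W$.
\end{enumerate}
Let $f:W\to Y$ be a based map to a path connected space in which $f(w_s)\to f(w)$ is accessible. Then neither the $\pit$-square of $M(f,\iota)$ nor that of $\overline M(f,\iota)$ is a pushout.
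\end{lemma}
\begin{proof}
Define a function $\rho:V\to S^1$ by $\rho(\infty,u)=u$ and $\rho=1$ elsewhere. Although $\rho$ is not continuous, we claim that $\rho\circ\ev:P(V,w_0)\to S^1$ is.

If $N$ is an open neighborhood of $1$ in $S^1$, then $\rho$ maps the open set $W\cup(Z\times N)$ into $N$. Also, $\rho$ is constant on the open set $S\times(S^1\setminus\{1\})$. Thus $\rho$ is continuous except at the points $(\infty,u)$ with $u\neq1$. Let $\alpha_t\to\alpha$ in $P(V,w_0)$, where $\alpha(1)=(\infty,u)$ is such a point. Eventually $\alpha_t(1)=(z_t,u_t)$, where $z_t\to\infty$ and $u_t\to u$. If $z_t\in S$ for a cofinal set of indices $t$, the corresponding points $w_{z_t}$ form a subnet of $(w_s)$, and the paths $r\circ\alpha_t\to r\circ\alpha$ make it accessible in $W$. In case 1 this is impossible. So eventually $z_t=\infty$, and $\rho(\alpha_t(1))=u_t\to u$.

In case 2, $\kappa$ is a closed embedding, so the quotient map $W\sqcup(Z\times S^1)\to V$ is closed with finite fibers. Perfect images of metrizable spaces are metrizable \cite[4.4.15]{En89}. Hence $P(V,w_0)$ is metrizable, and we may take $(\alpha_t)$ to be a sequence. If $z_t\in S$ infinitely often, we extract a strictly increasing subsequence of these $z_t$ and reach the same contradiction. This proves the claim.

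It follows that $(\alpha,a)\mapsto\rho(\alpha(a))=\rho(\ev(\alpha_{[0,a]}))$ is continuous on $\Omega(V)\times I$. Hence $\alpha\mapsto\rho\circ\alpha$ is a continuous map $\Omega(V)\to\Omega(S^1)$, and it respects concatenation. Taking degrees gives a continuous homomorphism $\phi:\pit(V)\to\mathbb Z$ to the discrete group of integers, which vanishes on loops in $W$.

Now let $X=M(f,\iota)$. On $\pit(U_1)$ take the zero homomorphism, and on $\pit(U_2)$ take the homomorphism given by $\phi$ and the collapse $U_2\to V$. Both are continuous and vanish on $\pi_1(U_0)$. It suffices to show that the induced homomorphism $\Phi:\pit(X)\to\mathbb Z$ is discontinuous.

Choose paths $p_z$, $z\in Z$, in $Y$ from $f(w_0)$ to $f(\kappa(z))$ with $p_s\to p_\infty$. Let $q_z$ run from $(w_0,\frac12)$ along the cylinder to $f(w_0)$, then along $p_z$, and then along the cylinder to $(\kappa(z),\frac12)$. Let $\ell_z$ be the loop in $U_2$ which runs from $(\kappa(z),\frac12)$ along the cylinder to $V$, goes once around $\{z\}\times S^1$, and returns. The loops $\gamma_z=q_z\ast\ell_z\ast q_z^{-1}$ satisfy $\gamma_s\to\gamma_\infty$. If $b$ is a path in $U_0$ with the same endpoints as $q_z$, then $[\gamma_z]$ is conjugate to $[b\ast\ell_z\ast b^{-1}]$. Consequently $\Phi[\gamma_z]$ is the degree of $\rho$ on $\{z\}\times S^1$. This is $0$ for $z\in S$ and $1$ for $z=\infty$, so $\Phi$ is discontinuous.

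The same two homomorphisms are defined and continuous on the groups of the open sets of $\overline M(f,\iota)$. The homomorphism they induce is discontinuous, because its composite with $\pit(M(f,\iota))\to\pit(\overline M(f,\iota))$ is $\Phi$.
\end{proof}

\begin{theorem}\label{relative}
For a map $f:W\to Y$ of path connected spaces, the following are equivalent:
\begin{enumerate}
\item $f$ is pure.
\item The $\pit$-square is a pushout for every triad $X$ such that $U_1\cap U_2=W$ and $f$ extends to a map $X\to Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $f$ is pure and extends over $X$, then the inclusion $W\to X$ is pure and Corollary \ref{groups} applies. If $f$ is not pure, there is a net as in case 1 of Lemma \ref{failure} whose image is accessible in $Y$. The triad $\overline M(f,\iota)$ has intersection $W$, and its square is not a pushout. The map $f$ extends over it by the identity on $Y$ and by $f\circ r$ on $V$.
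\end{proof}

\begin{theorem}\label{main}
For a path connected space $W$, the following are equivalent:
\begin{enumerate}
\item The endpoint map $P(W,w_0)\to W$ is biquotient.
\item The $\pit$-square is a pushout for every triad with $U_1\cap U_2$ homotopy equivalent to $W$.
\item The $\pit$-square is a pushout for every triad with $U_1\cap U_2=W$.
\end{enumerate}
If $W$ is Hausdorff and these conditions fail, there is a Hausdorff counterexample with $U_1\cap U_2=W\times(0,1)$.
\end{theorem}
\begin{proof}
1 $\Rightarrow$ 2 follows from part 2 of Proposition \ref{properties} and Corollary \ref{groups}, and 2 $\Rightarrow$ 3 is trivial. For 3 $\Rightarrow$ 1, apply Theorem \ref{relative} with $Y$ a point.

For the last statement use $M(f,\iota)$, with $Y$ a point, in case 1 of Lemma \ref{failure}. The index set has no greatest element $s$, since otherwise $w_s=w$ would give an accessible constant subnet. Hence $Z$ is Hausdorff. Two distinct points of $V$ are distinguished by $r$, or by the projection $V\to S^1$ sending $W$ to $1$, or else both lie in the open Hausdorff subspace $Z\times(S^1\setminus\{1\})$. So $V$ is Hausdorff, and therefore so is the double mapping cylinder.
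\end{proof}

\begin{remark}
These theorems concern all triads with a given intersection. A single square may be a pushout for other reasons, for instance because $U_1$ and $U_2$ are simply connected, as observed in \cite{Br13}. For a single triad, Theorem \ref{relative} says that $U_0\to X$ is pure exactly when the van Kampen theorem holds for every triad with intersection $U_0$ that admits a map to $X$ fixing $U_0$.
\end{remark}

\begin{theorem}\label{metric}
For a path connected metrizable space $W$, the following are equivalent:
\begin{enumerate}
\item The endpoint map $P(W,w_0)\to W$ is quotient.
\item Every convergent sequence in $W$ has an accessible subsequence.
\item The $\pit$-square is a pushout for every metrizable triad with $U_1\cap U_2$ homotopy equivalent to $W$.
\end{enumerate}
If $W$ is compact, it suffices to consider compact metrizable triads in 3.
\end{theorem}
\begin{proof}
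Constant sequences are accessible, so in 2 we need only consider sequences $w_n\to w$ whose terms are distinct and different from $w$.

1 $\Rightarrow$ 2. The set $C$ of terms is not closed, so $\ev^{-1}(C)$ is not closed in the metrizable space $P(W,w_0)$. Thus there is a sequence $p_m\to p$ with $p_m(1)=w_{n_m}$ and $p(1)\notin C$. Necessarily $p(1)=w$ and $n_m\to\infty$, which gives an accessible subsequence.

2 $\Rightarrow$ 1. If $\ev^{-1}(C)$ is closed, then 2 shows that $C$ is sequentially closed, hence closed.

2 $\Rightarrow$ 3. Condition 2 passes to $U_0$ by the proof of part 2 of Proposition \ref{properties}. Let $\Phi$ be induced by compatible continuous homomorphisms from the groups $\pit(U_i)$ to a topological group. As $\Omega(X)$ is metrizable, it suffices to show that every convergent sequence $\alpha_s\to\alpha$ of loops has a subsequence with $\Phi[\alpha_s]\to\Phi[\alpha]$. The proof of Theorem \ref{general}, with $A=\{x_0\}$ and condition 2 in place of $(\ast)$, produces one.

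3 $\Rightarrow$ 2. If 2 fails, we are in case 2 of Lemma \ref{failure}. Let $Y$ be obtained by attaching the cone $CZ$ to $W$ along $\kappa$, and let $f$ be the inclusion. The sequence is accessible in $Y$ from the cone point. The space $M(f,\iota)$ is $W\times I$ with the compact metrizable spaces $CZ$ and $Z\times S^1$ attached along closed copies of $Z$. It is a perfect image of the sum of these three spaces. So it is metrizable, and compact if $W$ is. Its square is not a pushout.
\end{proof}

The conditions of Theorems \ref{main} and \ref{metric} differ even for metrizable $W$.

\begin{example}\label{mad}
Let $\mathcal J$ be an infinite maximal almost disjoint family of infinite subsets of $\mathbb N=\{1,2,\dots\}$, with union $\mathbb N$. In the Hilbert space $\mathbb R\oplus\ell^2(\mathcal J)$, let $C_J$ be the union of the segments from the unit vector $e_J$ to the points of $Z_J=\{0\}\cup\{1/n\mid n\in J\}\subset\mathbb R$. Let $W=\bigcup_JC_J$, with basepoint $0$.

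Consider a convergent sequence $x_k=(1-t_k)z_k+t_ke_{J_k}\to x$ in $W$, with $z_k\in Z_{J_k}$. If infinitely many terms lie in one of the compact cones $C_J$, they form an accessible subsequence. Otherwise we may assume the $J_k$ are distinct, which forces $t_k\to0$ and $z_k\to x$. By the choice of $\mathcal J$, a subsequence of $(z_k)$ lies in a single $Z_J$ and is therefore accessible. Appending the segments from $z_k$ to $x_k$ gives an accessible subsequence of $(x_k)$. Hence $\ev$ is quotient.

For each loop $p$ at $0$, let $O_p\subseteq P(W,0)$ be the open ball of radius $\frac12$ about $p$. Since $p(I)$ is compact and the vertices $e_J$ are at mutual distance $\sqrt2$, only finitely many vertices are visited by the paths in $O_p$. Away from the vertices, the coordinate $z$ is continuous and has countable range, so it is constant along paths. A path from $0$ to $1/n$ must therefore visit a vertex, and the last vertex $e_J$ it visits has $n\in J$. Thus finitely many sets $\ev(O_p)$ contain $1/n$ only for $n$ in a finite union of members of $\mathcal J$. Such a union omits infinitely many integers, so $\ev$ is not biquotient.

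The van Kampen theorem therefore holds for all metrizable triads with intersection $W\times(0,1)$, and fails for some Hausdorff triad with this intersection.
\end{example}

\subsection{Which squares are van Kampen squares}
Consider a commutative square of continuous homomorphisms
\begin{equation}\label{square}
\vcenter{\xymatrix{G_0\ar[r]^{k_1}\ar[d]_{k_2}&G_1\ar[d]^{l_1}\\ G_2\ar[r]_{l_2}&G}}
\end{equation}
and let $B_n=(l_1(G_1)\,l_2(G_2))^n\subseteq G$ for $n\geq1$. If the square is a pushout of abstract groups, then $G$ is the increasing union of the $B_n$. To realize such squares we need two lemmas.

By a \textit{graph} $\Gamma$ we mean a space $N$ of vertices and a space $E$ of edges, neither containing a non-constant path, with continuous source and target maps $d_0,d_1:E\to N$. Its realization $|\Gamma|$ is obtained by attaching $E\times I$ to $N$ along $d_0$ and $d_1$. We fix a base vertex $v$. A \textit{labeling} in a group $H$ is an arbitrary function $\lambda:E\to H$. For any function $u:N\to H$ with $u(v)=1$, define a new labeling by $\lambda^u(e)=u(d_0e)^{-1}\lambda(e)u(d_1e)$.

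\begin{lemma}\label{labeling}
There is a unique homomorphism $\lambda_\ast:\pi_1(|\Gamma|,v)\to H$ taking each edge loop $e_1^{\epsilon_1}\cdots e_m^{\epsilon_m}$ to $\lambda(e_1)^{\epsilon_1}\cdots\lambda(e_m)^{\epsilon_m}$. If $H$ is a pseudotopological group and some $\lambda^u$ is continuous, then $\lambda_\ast$ is continuous on $\pips(|\Gamma|)$.
\end{lemma}
\begin{proof}
Cover $|\Gamma|$ by the complement $U_1$ of the midpoints of the edges and by $U_2=E\times(0,1)$. A path in $U_2$ stays in one edge. The set $U_1$ deformation retracts along the edges onto $N$, where all paths are constant. By subdivision, every loop at $v$ is therefore homotopic to a finite concatenation of segments of edges, and hence to an edge loop. This proves uniqueness.

Suppose first that $\lambda$ is continuous, and apply Theorem \ref{general} with $A=U_1$. Let $f_1$ be trivial. Let $f_2$ send the class of a path from $(e,a)$ to $(e,b)$ to $\lambda(e)^{\chi(b)-\chi(a)}$, where $\chi$ is the characteristic function of $(\frac12,1)$. This functor is continuous, because $\chi$ is locally constant away from $\frac12$, and it is trivial on paths in $U_1\cap U_2$. The resulting continuous functor takes each edge $e$ to $\lambda(e)$, so it restricts to $\lambda_\ast$. Giving $H$ the indiscrete topology proves existence for arbitrary $\lambda$. Finally, the values of $u$ cancel along an edge loop, so $(\lambda^u)_\ast=\lambda_\ast$.
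\end{proof}

Let $K$ be a based path connected space and $\theta:\pi_1(K)\to H$ a homomorphism. Let $R$ be the CW wedge of circles with one circle for each loop $\gamma\in\Omega(K)$ such that $\theta[\gamma]=1$. Write $K^\theta$ for the mapping cone of the evident map $R\to K$.

\begin{lemma}\label{kill}
If $H$ is a pseudotopological group and $\theta:\pips(K)\to H$ is limit lifting, then $\theta$ induces an isomorphism $\pips(K^\theta)\cong H$.
\end{lemma}
\begin{proof}
The space $K^\theta$ is a double mapping cylinder whose intersection $R\times(0,1)$ is locally path connected. The induced homomorphism is bijective by the classical van Kampen theorem and continuous by Corollary \ref{groups}. It is limit lifting because $\theta$ factors through it.
\end{proof}

\begin{theorem}\label{pssquares}
A square \eqref{square} of pseudotopological groups is isomorphic to the $\pips$-square of a triad if and only if it is a pushout of abstract groups and every convergent net in $G$ has a subnet contained in some $B_n$.
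\end{theorem}
\begin{proof}
Subdivide a loop in a triad into $n$ pieces, each lying in $U_1$ or $U_2$. All nearby loops admit the same subdivision, so their classes lie in $B_n$. Together with the classical van Kampen theorem, this proves necessity.

Conversely, suppose the two conditions hold. By Lemma \ref{cover}, choose limit lifting maps $q_i:Z_i\to G_i$ for $i=0,1,2$ and $h_n:T_n\to B_n$ for $n\geq1$, whose domains contain only constant paths. By hypothesis, the $h_n$ combine to a limit lifting map $\bigsqcup_nT_n\to G$. For each $t\in T_n$ choose a factorization
$$h_n(t)=a_1(t)a_2(t)\cdots a_{2n}(t),$$
with $a_j(t)\in G_1$ for $j$ odd and $a_j(t)\in G_2$ for $j$ even. We suppress $l_1$ and $l_2$ in such products. The functions $a_j$ need not be continuous.

\textit{The graphs.} We define four graphs with the same vertex space
$$N=\{v\}\sqcup\bigsqcup_{n\geq1}\big(T_n\times\{1,\dots,2n-1\}\big).$$
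For $t\in T_n$, write $(t,0)=(t,2n)=v$. The edge spaces are topological sums of the following pieces:
\begin{itemize}
\item the spaces $Z_0,Z_1,Z_2$, whose edges are loops at $v$;
\item a \textit{discrete} space $D$, with one edge from $v$ to each other vertex;
\item for $1\leq j\leq2n$, a copy $E_{n,j}=\{e_j(t)\mid t\in T_n\}$ of $T_n$, where $e_j(t)$ runs from $(t,j-1)$ to $(t,j)$.
\end{itemize}
The graph $\Gamma_0$ has edge space $Z_0\sqcup D$. For $i=1,2$, obtain $\Gamma_i$ from $\Gamma_0$ by adding $Z_i$ and all $E_{n,j}$ with $j\equiv i\pmod2$. The graph $\Gamma$ has all the edges. Because of $D$, the four realizations are path connected.

Let $\lambda_0$ be the labeling of $\Gamma_0$ in $G_0$ which is $q_0$ on $Z_0$ and $1$ on $D$. For $i=1,2$, let $\lambda_i$ be the labeling of $\Gamma_i$ in $G_i$ which is $k_i\lambda_0$ on $\Gamma_0$, is $q_i$ on $Z_i$, and takes $e_j(t)$ to $a_j(t)$. Let $\lambda$ be the labeling of $\Gamma$ in $G$ which is $l_i\lambda_i$ on $\Gamma_i$.

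\textit{The four induced homomorphisms are limit lifting.} The labeling $\lambda_0$ is continuous. For the others we use Lemma \ref{labeling} with the following functions $u$, where $0<j<2n$.
\begin{itemize}
\item For $\lambda_1$, put $u(t,j)=a_j(t)^{-1}$ if $j$ is odd and $u(t,j)=1$ otherwise. Every edge $e_j(t)$ of $\Gamma_1$ then has label $1$.
\item For $\lambda_2$, put $u(t,j)=a_{j+1}(t)$ if $j$ is odd and $u(t,j)=1$ otherwise. Every edge $e_j(t)$ of $\Gamma_2$ then has label $1$.
\item For $\lambda$, put $u(t,j)=(a_1(t)\cdots a_j(t))^{-1}$. The edge $e_j(t)$ then has label $1$ if $j<2n$, and label $h_n(t)$ if $j=2n$.
\end{itemize}
In each case the labels of the loops at $v$ are unchanged, and every function on $D$ is continuous. So the new labelings are continuous, and hence so are the four homomorphisms. The map $q_i$ factors continuously through $(\lambda_i)_\ast$ by sending a point of $Z_i$ to the class of its loop. Likewise, $h_n$ factors continuously through $\lambda_\ast$ via $t\mapsto[e_1(t)\cdots e_{2n}(t)]$. Thus all four homomorphisms are limit lifting.

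\textit{The triad.} Let $Y_0,Y_1,Y_2,Y$ be the mapping cones which Lemma \ref{kill} associates to these homomorphisms. A loop killed by one homomorphism is killed by those of the larger graphs. So the inclusions of graphs extend to a commutative square of based maps $f_i:Y_0\to Y_i$ and $Y_i\to Y$. By Lemma \ref{kill}, applying $\pips$ to this square gives \eqref{square}.

Let $X=M(f_1,f_2)$, and let $c:X\to Y$ be the map which collapses the cylinder and is the given map on each $Y_i$. The collapsing maps give a morphism from the $\pips$-square of $X$ to \eqref{square}, which is an isomorphism at the first three corners. Both squares are pushouts of abstract groups, so $c_\ast:\pips(X)\to G$ is a continuous bijection.

It remains to see that $c_\ast$ is limit lifting. For $t\in T_n$, define a loop $\beta_t$ in $X$ as follows. Go from $(v,\frac12)$ along the cylinder to $v\in Y_1$, traverse $e_1(t)$ in $Y_1$, cross the cylinder along $\{(t,1)\}\times I$, traverse $e_2(t)$ in $Y_2$, and continue alternately. After traversing $e_{2n}(t)$ in $Y_2$, return along the cylinder to $(v,\frac12)$. Since $N\to Y_0$ is continuous, $t\mapsto\beta_t$ is a continuous map $T_n\to\Omega(X)$, and $c_\ast[\beta_t]=h_n(t)$. Thus the limit lifting map $\bigsqcup_nT_n\to G$ factors continuously through $c_\ast$.
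\end{proof}

\begin{theorem}\label{squares}
A square \eqref{square} of topological groups is isomorphic to the $\pit$-square of a triad if and only if
\begin{enumerate}
\item it is a pushout of abstract groups, and
\item a homomorphism from $G$ to a topological group is continuous whenever its restriction to each subspace $B_n$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
For a triad, 1 is classical. We have seen that every loop has a neighborhood which $\pi$ maps into some $B_n$. So if a homomorphism $\Phi$ is continuous on each $B_n$, then $\Phi\circ\pi$ is continuous, which gives 2.

Conversely, assume 1 and 2. Let $G^b$ be the group $G$ with the following pseudotopology: $g_s\to g$ if this holds in $G$ and every subnet has a subnet contained in some $B_n$. Since $B_mB_n\subseteq B_{m+n}$ and $B_n^{-1}\subseteq B_{n+1}$, this is a pseudotopological group, and the maps $l_i:G_i\to G^b$ are continuous. By Theorem \ref{pssquares}, the square with $G^b$ in place of $G$ is the $\pips$-square of a triad $X$.

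By Proposition \ref{compare}, $\pit(U_i)=G_i$ for $i=0,1,2$. The identity $G^b\to G$ is continuous, hence so is $\pit(X)\to G$. Each $B_n$ inherits the same convergence from $G^b$ as from $G$, so the identity $G\to\pit(X)$ is continuous on each $B_n$. By 2 it is continuous.
\end{proof}

\begin{example}
Let $G$ be any topological group, let $G_1$ be the same group made discrete, and let $G_0=G_2=1$. Then $B_1=G$. Hence there is a triad in which $U_0$ and $U_2$ are simply connected and $\pit(U_1)$ is discrete, while $\pit(X)\cong G$. On the other hand, condition 2 is a real restriction. If $G_0=1$, $G_1=G_2=\mathbb Z/2$, and $G$ is the infinite dihedral group with its profinite topology, then each $B_n$ is discrete but $G$ is not. So this square does not occur.
\end{example}

\begin{corollary}
If $\pit(U_1)$ and $\pit(U_2)$ are compact and $\pit(X)$ is Hausdorff, then the $\pit$-square of the triad is a pushout, whatever the local structure of $U_1\cap U_2$.
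\end{corollary}
\begin{proof}
With $G_i=\pit(U_i)$, the product map $(G_1\times G_2)^n\to B_n$ is a continuous surjection from a compact space to a Hausdorff space, hence quotient. So a homomorphism to a topological group which is continuous on $G_1$ and $G_2$ is continuous on each $B_n$. Apply condition 2 of Theorem \ref{squares}.
\end{proof}

Not every quasitopological group has the form $\piq(X)$ \cite{Br11}. Theorem \ref{pssquares} with $G_0=G_2=1$ and $G_1=G$, together with Proposition \ref{compare}, shows which ones do.

\begin{corollary}
Every pseudotopological group is isomorphic to some $\pips(X)$. A group with topology is isomorphic to some $\piq(X)$ if and only if it is the topological modification of a pseudotopological group. In particular, every topological group is isomorphic to some $\piq(X)$.
\end{corollary}

\section{Conclusions}
The van Kampen theorem for $\pit$ can fail only if some convergent net in $U_1\cap U_2$ is accessible in $X$ but has no subnet accessible in $U_1\cap U_2$. Every such net yields a counterexample with the same intersection, detected by a homomorphism to $\mathbb Z$. When such nets are present, one can enlarge the set of basepoints and compute with Theorem \ref{general}. If only the three topological groups of the cover and the maps between them are known, Theorem \ref{squares} lists all the possibilities for $\pit(X)$.

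The triads constructed in Section 4.3 are usually not metrizable. We have not determined which squares arise from metrizable or from compact triads.

\end{document}
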